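\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[matrix,arrow]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Qbar}{\overline{\mathbf Q}}
\newcommand{\cO}{\mathscr O}
\newcommand{\cG}{\mathscr G}
\newcommand{\cM}{\mathscr M}
\newcommand{\cB}{\mathscr B}
\newcommand{\cL}{\mathscr L}
\newcommand{\cH}{\mathscr H}
\newcommand{\bm}{\mathbf m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\an}{\mathrm{an}}
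\newcommand{\wotimes}{\mathbin{\widehat\otimes}}
\newcommand{\Pas}{Pa\v{s}k\={u}nas}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Periodic classes in the cohomology of the Drinfeld tower]
{Periodic classes and the factorisation of the $p$-adic \'etale cohomology of the Drinfeld tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colmez, Dospinescu and Nizio{\l} have factorised the geometric $p$-adic \'etale cohomology of the coverings of Drinfeld's half-plane over $\Q_p$ in terms of Kisin rings and the $p$-adic local Langlands correspondence. We give a short proof of their theorem, for every prime $p$. The main point is that a piece of finite length of the cohomology modulo $p^k$ is generated by classes fixed by a Schottky group, and that such classes come from a projective curve. The finiteness theorem for arithmetic cohomology, on which the original proof rests, drops out at the end, without nearby cycles, Scholze's functor or globalisation.
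\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section*{Introduction}
In \cite{CDN1}, Colmez, Dospinescu and Nizio{\l} showed that the \'etale cohomology of the Drinfeld tower realises the $p$-adic local Langlands correspondence for $G=\GL_2(\Q_p)$, one representation at a time. In \cite{CDN} they described, for $p>3$, the whole of the cohomology over $\Qbar_p$. Most of that article is taken up by a finiteness theorem modulo $p$. We prove the same description by a more elementary route.

\subsection{The main results}
Let $L$ be a finite extension of $\Q_p$, with ring of integers $\cO$ and residue field $k_L$. Put $C=\mathbf C_p$ and $G'=G/p^{\Z}$, and let $\check G$ be the multiplicative group of the non-split quaternion algebra over $\Q_p$. The letter $K$ denotes a finite extension of $\Q_p$, and $\cG_K$ its absolute Galois group. Cohomology is \'etale unless otherwise stated, and normalisations are those of \cite{CDN}.

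Fix $n\geq 0$ and let $\cM=\cM^p_{n,\Q_p}$ be the quotient by $p^{\Z}$ of the $n$-th Drinfeld covering. This is a smooth analytic curve over $\Q_p$ with an action of $G'\times\check G$, finite \'etale over the half-plane $\Omega$. The group $\check G$ acts through the finite Galois group of $\cM_C\to\Omega_C$. Put
$$H^1(\cM_{\Qbar_p},L(1))=L\otimes_{\cO}\varprojlim_k\varinjlim_K H^1(\cM_K,(\cO/p^k)(1)).$$

\begin{theo}\label{main}
Suppose that the types $M$ of level $\leq n$ and the $\JL(M)$ are defined over $L$. There is an isomorphism of topological $L[\cG_{\Q_p}\times G\times\check G]$-modules
$$H^1(\cM_{\Qbar_p},L(1))\simeq\bigoplus_M\Big(\widehat{\bigoplus_{\cB}}\ \bPi^*(\rho_{\cB,M})\otimes\rho_{\cB,M}\otimes\check R_{\cB,M}\Big)\otimes_L\JL(M),$$
the unmarked tensor products being taken over $R_{\cB,M}$.
\end{theo}

For $p>3$ this is \cite[th.\,0.1]{CDN}, and the terms have the same meaning as there.

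$\bullet$ The types $M$ index the irreducible representations $\JL(M)$ of the Galois group of $\cM_C\to\Omega_C$, and $\cB$ runs over the blocks of representations of $G'$ modulo $p$.

$\bullet$ A type is \emph{special} if $\JL(M)$ is a character $\eta\circ\mathrm{nrd}$. The sum over $\cB$ then reduces, by definition, to the single term $(\St^{\rm cont}\otimes\eta)^*\otimes\eta$.

$\bullet$ The other types are \emph{supercuspidal}. For these, $R_{\cB,M}$ is the Kisin ring, $\check R_{\cB,M}$ its continuous dual, $\rho_{\cB,M}$ the universal representation, and $\bPi^*(\rho_{\cB,M})$ the family of duals of the corresponding Banach representations of $G$ (\S\,\ref{kisin}).

$\bullet$ To form $\widehat\bigoplus_{\cB}$, one completes $p$-adically a direct sum of stable lattices and inverts~$p$. As in the proof given in \cite[\S\,5.3]{CDN}, the lattices are those cut out by integral cohomology (prop.\,\ref{block}).

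$\bullet$ Modulo $p^k$, the lattices on both sides are inductive limits of profinite modules. The topology is the projective limit over $k$ of these inductive limit topologies. The isomorphism is also a homeomorphism for the $p$-adic topologies.

\smallskip
We recover the finiteness theorem \cite[th.\,0.2]{CDN} at the same time.

\begin{theo}\label{finite}
For all $K$ and $k$, the group $H^1(\cM_K,\mu_{p^k})$ is the Pontryagin dual of a smooth admissible representation of $G$ of finite length.
\end{theo}

\subsection{Finiteness and periodic classes}
In \cite{CDN}, th.\,\ref{finite} comes first. Its proof uses a semistable model and the Bloch--Kato--Hyodo filtration, then the isomorphism between the Drinfeld and Lubin--Tate towers and a spectral sequence for Scholze's functor, and finally a globalisation, local-global compatibility and Ludwig's vanishing theorem. Vanhaecke's extension of th.\,\ref{main} to local systems \cite{Van} takes this finiteness theorem as an input. We reverse the order of the argument.

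$\bullet$ Let $A_k$ be the sum of the submodules of finite length of $H^1(\cM_C,(\cO/p^k)(1))$. It decomposes into blocks by construction. Call a class \emph{periodic} if it is fixed by a cocompact free subgroup $\Gamma$ of $G'$. An elementary lemma on free groups shows that $A_k$ is generated by periodic classes. Such a class comes from the projective curve $\Gamma\backslash\cM$. So it lies in a finite group, is defined over a finite extension of $\Q_p$, and lifts to characteristic $0$ (\S\,\ref{periodic}).

$\bullet$ The first property gives finite multiplicities, which is what one needs to factorise $\varprojlim A_k$ (\S\,\ref{factor}).

$\bullet$ The lifting property carries the resulting description of the Galois action back to $A_k$. It follows that only finitely many blocks of $A_k$ have $\cG_K$-invariants. This gives th.\,\ref{finite}, and identifies $A_k$ with the cohomology of $\cM_{\Qbar_p}$ (\S\,\ref{length}).

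\begin{rema}
(i) We use no theorem or lemma of \cite{CDN}. The substantial results that we quote are th.\,\ref{PT}, \ref{ring} and \ref{input}. They are all used in \cite{CDN} as well, and some of them have global proofs.

(ii) The outline of \S\,\ref{factor} is that of \cite[\S\,5]{CDN}. Lemma~\ref{inj}, prop.\,\ref{fibre} and Step~3 of prop.\,\ref{block} are condensed versions of arguments found there. Lemma~\ref{crit} is a variant of \cite[th.\,1.21]{CDN}, and the idea of excluding almost all blocks by means of the Galois action is taken from \cite[\S\,4]{CDN}. Lemma~\ref{morita} is a standard argument in the style of Carayol \cite{Car}.

(iii) Lemma~\ref{hall} is a linear form of an argument of M.~Hall \cite{Hall}; see Rosenmann--Rosset \cite{RR} for the corresponding statement about ideals of free group algebras. Lemmas~\ref{tree} and \ref{prof} have analogues for de Rham cohomology \cite{Pei} and for rational pro-\'etale cohomology \cite{CGN} respectively. The curves $\Gamma\backslash\cM$ already appear, for other purposes, in \cite{CDN1}. As far as we know, the use of periodic classes and the order of the argument are new.
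\end{rema}

\section{Representations of $\GL_2(\Q_p)$}

\subsection{Generalities}\label{gen}
Let $G_0=\GL_2(\Z_p)\subset G'$ and $\Lambda=\cO[[G_0]]$. A \emph{smooth representation} means, unless it is over $L$, a smooth representation of $G'$ on a torsion $\cO$-module. A \emph{compact module} is the Pontryagin dual $\pi^\vee$ of a smooth representation; it has \emph{finite length} if $\pi$ does. Recall that $\Lambda$ is noetherian and that $\pi$ is admissible exactly when $\pi^\vee$ is finitely generated over $\Lambda$. Morphisms of topological modules are always continuous.

We need the following consequences of the work of Barthel--Livn\'e \cite{BL}, Breuil \cite{Br} and \Pas\ \cite{Pas2}; see also \cite[\S\S\,1, 2]{CDN2}.

$\bullet$ Let $\sigma$ be an irreducible smooth $k_L$-representation of $G_0$. The compact induction $I(\sigma)$ of $\sigma$ to $G'$ is free over its endomorphism ring $k_L[T]$. Every proper quotient of $I(\sigma)$ is a quotient of some $I(\sigma)/Q(T)$ with $Q\neq0$, and these are admissible of finite length.

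$\bullet$ A finitely generated smooth representation has a finite filtration whose graded pieces are quotients of representations $I(\sigma)$. Hence a smooth representation has finite length if and only if it is finitely generated and admissible.

$\bullet$ Representations of finite length decompose functorially as direct sums over the blocks $\cB$. Blocks are finite. They correspond to the semisimple representations $\rho_{\cB}:\cG_{\Q_p}\to\GL_2(\overline{\mathbf F}_p)$, up to conjugation over $k_L$, whose determinant takes the value $1$ at $p$ when viewed as a character of $\Q_p^\times$. Only finitely many $\rho_{\cB}$ are irreducible. For fixed $\sigma$, the constituents of the $I(\sigma)/Q(T)$ meet infinitely many blocks.

\begin{lemm}\label{crit}
A finitely generated smooth representation of infinite length has irreducible quotients in infinitely many blocks.
\end{lemm}
\begin{proof}
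Take the first graded piece of infinite length from the top of the filtration. It gives a quotient $\pi$ which contains some $I(\sigma)$, with $\pi/I(\sigma)$ of finite length. For $Q\neq0$, the representation $\pi/Q(T)I(\sigma)$ has finite length. It has a non-zero direct factor, hence an irreducible quotient, in every block met by $I(\sigma)/Q(T)$.
\end{proof}

\subsection{Periodic vectors}
Fix a torsion-free discrete cocompact subgroup of $\mathrm{PGL}_2(\Q_p)$. It acts freely on the Bruhat--Tits tree with finite quotient. It is therefore free of finite rank, and lifts to a subgroup $\Gamma_0$ of $G'$. From now on, a vector in a $G'$-module is \emph{periodic} if it is fixed by a subgroup of finite index of $\Gamma_0$.

\begin{lemm}\label{hall}
A compact module $\pi^\vee$ of finite length is topologically generated, as an $\cO[G]$-module, by finitely many periodic vectors.
\end{lemm}
\begin{proof}
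It is enough to prove that periodic vectors are dense. Since $G'/G_0$ is the set of vertices of the tree, $I(\sigma)$ is free of finite rank over $k_L[\Gamma_0]$. By \S\,\ref{gen} and d\'evissage, $\pi$ is a finitely presented $\cO[\Gamma_0]$-module.

Let $W_0\subset\pi$ be any finite $\cO$-submodule which generates $\pi$ over $\cO[\Gamma_0]$. Fix a basis of $\Gamma_0$, and let $\Sigma$ be the set of words of length $\leq r$. For $r$ large, the kernel of $\cO[\Gamma_0]\otimes W_0\to\pi$ is generated by elements of $\cO[\Sigma]\otimes W_0$. Put $W=\sum_{\gamma\in\Sigma}\gamma W_0$, and embed this finite module in a free $\cO/p^k$-module $F$ of finite rank.

By the theory of elementary divisors, an isomorphism between two submodules of $F$ extends to an automorphism of $F$. For each element $s$ of the basis, extend
$$s:W\cap s^{-1}W\xrightarrow{\ \sim\ }sW\cap W$$
in this way. As $\Gamma_0$ is free, we obtain an action $*$ of $\Gamma_0$ on $F$. Induction on the length of $\gamma$ gives $\gamma*w=\gamma w$ for $\gamma\in\Sigma$ and $w\in W_0$. Hence the map $\gamma\otimes w\mapsto\gamma*w$ kills the relations, and induces a $\Gamma_0$-equivariant map $\pi\to F$ which is the identity on $W_0$.

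Every character of $W_0$ extends to the finite group $F$, and so to a periodic element of $\pi^\vee$. Since $W_0$ can be taken arbitrarily large, the lemma follows.
\end{proof}

\subsection{Blocks and Kisin rings}\label{kisin}
Let $M$ be a supercuspidal type. It is a $(\varphi,\cG_{\Q_p})$-module of rank $2$ and slope $\frac12$. Let $\LL(M)$ be the associated supercuspidal $L$-representation of $G$, and $\delta$ its central character. Put
$$M_{\dR}=(\Qbar_p\otimes_{\Q_p^{\rm nr}}M)^{\cG_{\Q_p}},\qquad X_M=(\mathrm B^+_{\rm cris}\otimes_{\Q_p^{\rm nr}}M)^{\varphi=p},$$
and let $\theta:X_M\to C\otimes_{\Q_p}M_{\dR}$ be the natural map. The representations of type $M$ are the $V_{\cL}=\theta^{-1}(C\otimes\cL)$, for $\cL$ a line of $M_{\dR}$. They have dimension $2$, and are absolutely irreducible and pairwise non-isomorphic. We write $V\mapsto\bPi(V)$ for the $p$-adic local Langlands correspondence.

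Let $\cB$ be a block whose central character is the reduction of $\delta$; for other blocks the terms in th.\,\ref{main} are zero. Let $\mathfrak C$ be the category of duals of smooth representations with central character $\delta$ which are unions of representations of finite length in $\cB$. Let $P$ be the projective envelope of $\bigoplus_{\pi\in\cB}\pi^\vee$ in $\mathfrak C$, let $E=\End_G(P)$, and let $Z$ be the centre of $E$. Finally, let $R^{\rm ps}$ be the universal deformation ring of $\operatorname{Tr}\rho_{\cB}$ with determinant $\delta\varepsilon$, where $\varepsilon$ is the cyclotomic character.

\begin{theo}[Gabriel \cite{Gab}, \Pas\ \cite{Pas1}, \Pas--Tung \cite{PT}]\label{PT}
\leavevmode

{\rm(i)} $Z$ is a complete noetherian local ring, with maximal ideal $\gn$ and finite residue field, and $E$ is finite over $Z$. There is a natural local morphism $R^{\rm ps}\to Z$, which is an isomorphism after inverting $p$.

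{\rm(ii)} The functor $\bm(-)=\Hom_G(P,-)$ is an equivalence from $\mathfrak C$ to compact right $E$-modules. On finitely generated modules its inverse is $-\otimes_EP$.

{\rm(iii)} Let $x$ be a maximal ideal of $Z[1/p]$, with residue field $L_x$. If the pseudo-character at $x$ is the trace of an absolutely irreducible $L_x$-representation $\rho_x$, then $L_x\otimes_ZP$ is a finite direct sum of copies of $\bPi(\rho_x)^*$.
\end{theo}

Part (iii) is \cite[cor.\,6.16]{PT}. Blocks whose members are not absolutely irreducible are handled by an unramified extension of $L$ \cite[\S\,1]{CDN2}. By (ii), $Z$ acts functorially on $\mathfrak C$, the module $P$ is flat over $E$, and $P/\gn P$ has finite length. We extend $\bm$ to objects $L\otimes N$ by linearity, and to unions of objects of finite length by passing to the inductive limit. It remains exact.

In the situation of (iii), $\bPi(\rho_x)$ is absolutely irreducible, so $W_x:=\bm(\bPi(\rho_x)^*)$ is an absolutely simple module over $L_x\otimes_ZE$. This algebra is a sum of copies of $W_x$, so it is the full matrix algebra of $W_x$. Consequently
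\begin{equation}\label{Px}
L_x\otimes_ZP\simeq\Hom_{L_x}(W_x,L_x)\otimes_{L_x}\bPi(\rho_x)^*\quad\text{as $E[G]$-modules.}
\end{equation}

The Kisin ring $R=R_{\cB,M}$ is the quotient of $Z[1/p]$ by the intersection of the maximal ideals corresponding to representations of type $M$. It is a Jacobson ring. Let $R^+$ be the image of $Z$ in $R$, and put $\check R=L\otimes\Hom_{\cO}(R^+,\cO)$. Choose a lattice $Y\subset\LL(M)$ which is finitely generated over $\cO[G]$. Let $Y_{\cB}$ be the projective limit of the quotients $\tau$ of $Y$ which have finite length and lie in $\cB$.

\begin{theo}[{\cite[th.\,0.1 and its proof]{CDN2}}]\label{ring}
The ring $R$ is a finite product of principal ideal domains. The universal pseudo-character over $R$ is the trace of a representation $\rho=\rho_{\cB,M}:\cG_{\Q_p}\to\GL_2(R)$ whose specialisations $\rho_x$ are all of type $M$. The ring $Z$ acts on $Y_{\cB}$ through $R^+$.
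\end{theo}

The family $\bPi^*=\bPi^*(\rho_{\cB,M})$ of th.\,\ref{main}, whose fibre at $x$ is $\bPi(\rho_x)^*$, is by definition $L\otimes\Hom_Z(Y_{\cB},R^+)$. We note that \emph{$\bm(\bPi^*)$ is a finitely generated projective $R$-module, with fibres $W_x$.} Indeed, for a finite $Z$-module $F$ we have $\Hom_Z(\tau,F)=\Hom_Z(F^\vee,\tau^\vee)$, whose image under $\bm$ is $\Hom_Z(\bm(\tau^\vee)^\vee,F)$. Passing to the limit, we find $\bm(\bPi^*)=\Hom_Z(D_Y,R)$ with $D_Y=\varprojlim_\tau\bm(\tau^\vee)^\vee$. The dual of $D_Y/\gn D_Y$ is $\Hom_G(Y,(P/\gn P)^\vee)$, which is finite by admissibility. So $D_Y$ is finitely generated over $Z$, and $\Hom_Z(D_Y,R)$ is projective by th.\,\ref{ring}. Its fibres are given by the exactness of $\bm$.

\section{Periodic classes}\label{periodic}
In this section we study the groups
$$H_k=H^1(\cM_C,(\cO/p^k)(1)),\qquad H_{k,K}=H^1(\cM_K,(\cO/p^k)(1)).$$
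We put $H^+=\varprojlim_kH_k$ and $H=L\otimes H^+$.

\subsection{Preliminaries}
For a finite subtree $S$ of the Bruhat--Tits tree, let $U_S\subset\cM$ be the inverse image of $S$ under the reduction map. It is an affinoid, finite \'etale over a geometrically connected affinoid of $\Omega$. We write $U_s$ when $S$ is the ball of radius $s$ about the standard vertex.

As the groups $H^0$ are finite, we have $H_k=\varprojlim_sH^1(U_{s,C},(\cO/p^k)(1))$, and likewise for $H_{k,K}$. We give these groups the prodiscrete topology. The action of $G_0$ on the cohomology of $U_s$ is smooth \cite[\S\,7]{Ber}, so they are topological $\Lambda$-modules. By a \emph{compact submodule} we mean a compact $G$-stable $\cO$-submodule; it is a compact module in the sense of \S\,\ref{gen}. The sequence
\begin{equation}\label{exact}
0\to H_j\xrightarrow{p^k}H_{j+k}\to H_k
\end{equation}
is the limit of the corresponding exact sequences for the $U_{s,C}$. It is thus exact, and its first map is a closed embedding.

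\begin{lemm}\label{tree}
The dual of a compact submodule $N$ of $H_k$ is finitely generated over $\cO[G]$.
\end{lemm}
\begin{proof}
If $S\subset S'$, the map $\pi_0(U_{S,C})\to\pi_0(U_{S',C})$ is surjective, because each component of $U_{S',C}$ surjects onto the base. So there is an $s\geq1$ such that $\pi_0(U_{S,C})=\pi_0(\cM_C)$ whenever $S$ contains a ball of radius $s-1$.

We claim that a torsor which is trivial on all translates of $U_{s,C}$ is trivial. These translates $U(v)$ are indexed by the vertices $v$; choose a trivialisation on each. For adjacent vertices, the two trivialisations differ on the overlap by an element of $H^0(\cM_C,(\cO/p^k)(1))$. Working outwards from one vertex of the tree, we can make all these differences zero. Since $U(v)\cap U(w)\subset U(u)$ for every $u$ between $v$ and $w$, the trivialisations now glue.

The image $\overline N$ of $N$ in the discrete group $H^1(U_{s,C},(\cO/p^k)(1))$ is finite. By the claim, no non-zero element of $N$ is orthogonal to all the translates of $\overline N{}^\vee\subset N^\vee$. Hence $\overline N{}^\vee$ generates $N^\vee$.
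\end{proof}

\begin{lemm}\label{prof}
The group $H_{k,K}$ is profinite. The kernel of $H_{k,K}\to H_k$ is finite, and maps to zero in $H_{k,K'}$ for some finite extension $K'$ of $K$.
\end{lemm}
\begin{proof}
Put $U=U_{s,K}$ and $U'=U_{s+1,K}$. For the first assertion it suffices to show that $H^1(U',\mu_{p^k})\to H^1(U,\mu_{p^k})$ has finite image. Kummer theory gives
$$0\to\cO(U')^\times/p^k\to H^1(U',\mu_{p^k})\to\Pic(U').$$
The Picard group of a smooth affinoid curve over a $p$-adic field is finite \cite[prop.\,4.1]{Sai}.\footnote{The reason is simple. Embed a component of $U'$ in a smooth connected projective curve $X$. Its Picard group is a quotient of $\Pic(X)$ in which the divisors supported outside $U'$ vanish. These include a divisor of positive degree and an open subgroup of the compact group $\Pic^0(X)$.} The discrete valuations attached to the finitely many Shilov points of $U'$ embed $\cO(U')^\times/\cO^+(U')^\times$ in some $\Z^r$, so this quotient is finitely generated. Finally, the restriction $\cO(U')\to\cO(U)$ is a compact operator and $K$ is locally compact. Hence $\cO^+(U')^\times$ maps into a compact subgroup of $\cO(U)^\times$, and has finite image modulo the open subgroup of $p^k$-th powers.

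The Hochschild--Serre sequences of the $U_s$ identify the kernel of $H_{k,K}\to H_k$ with $H^1(\cG_K,H^0(\cM_C,(\cO/p^k)(1)))$. The coefficients are finite, whence the second assertion.
\end{proof}

We denote by $N_{k,K}$ the image of $H_{k,K}$ in $H_k$. It is a compact submodule, fixed pointwise by $\cG_K$.

\subsection{The locally finite part of the cohomology}
Let $A_k$ be the union of the compact submodules of finite length of $H_k$, and let $A^+=\varprojlim_kA_k\subset H^+$. These modules are stable under $\Lambda$ and $\cG_{\Q_p}\times G\times\check G$.

\begin{prop}\label{key}
{\rm(i)} If $N$ is a compact module of finite length, $\Hom_G(N,H_k)$ is finite.

{\rm(ii)} Every compact submodule of finite length of $H_k$ is contained in some $N_{k,K}$.

{\rm(iii)} The module $A^+$ is torsion-free, and $A^+/p^k=A_k$.
\end{prop}
\begin{proof}
Let $\Gamma\subset\Gamma_0$ have finite index. Then $X_\Gamma=\Gamma\backslash\cM$ is finite \'etale over the Mumford curve $\Gamma\backslash\Omega$, so it is a smooth projective curve over $\Q_p$. The pull-back
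$$J_k:=H^1(X_{\Gamma,C},(\cO/p^k)(1))\longrightarrow H_k^\Gamma$$
is surjective. Indeed, if the class of a torsor is fixed by $\Gamma$, each element of a basis of the free group $\Gamma$ lifts to the torsor. These lifts define an action of $\Gamma$, and the quotient is a torsor over $X_{\Gamma,C}$.

The group $J_k$ is the $p^k$-torsion of the Jacobian, tensored with $\cO$. It is finite, all its classes come from $X_{\Gamma,K}$ for $K$ large, and $J_{k+1}\to J_k$ is surjective. Therefore:
\begin{center}
$H_k^\Gamma$ is finite, lies in some $N_{k,K}$, and is the image of $H_{k+1}^\Gamma$.
\end{center}
In view of lemma~\ref{hall}, the first two properties give (i) and (ii).

A class $v\in H_k^\Gamma$ lies in $A_k$. To see this, write $G'$ as a finite union of double cosets $G_0g_i\Gamma$. The closed submodule generated by $v$ is $\sum_i\Lambda g_iv$. Its dual is admissible, and finitely generated by lemma~\ref{tree}, so it has finite length. Together with lemma~\ref{hall}, this shows that $A_k$ is spanned over $\Lambda$ by the translates of the periodic classes. The third property then implies that $A_{k+1}\to A_k$ is surjective. By (\ref{exact}), the sequence $0\to A_j\to A_{j+k}\to A_k\to0$ is exact, and (iii) follows by passing to the limit over $j$.
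\end{proof}

Write $A_k=\bigoplus_{\cB}A_{k,\cB}$ for the decomposition into blocks, and put $A^+_{\cB}=\varprojlim_kA_{k,\cB}$. Part (iii) has the following consequence.

\begin{coro}\label{dec}
We have $A^+_{\cB}/p^k=A_{k,\cB}$, and $A^+$ is the $p$-adic completion of $\bigoplus_{\cB}A^+_{\cB}$.
\end{coro}

\section{Factorisation of the locally finite part}\label{factor}
We now compute $A^+_{\cB}$, assuming that $L$ is as in th.\,\ref{main}. Choose a stable lattice $\JL(M)^+$ in each $\JL(M)$, and put $N[M]=\Hom_{\check G}(\JL(M)^+,N)$ for any $\cO[\check G]$-module $N$. Since $\check G$ acts through a finite group, the map
\begin{equation}\label{iso}
\bigoplus\nolimits_MA^+[M]\otimes_{\cO}\JL(M)^+\longrightarrow A^+
\end{equation}
is injective, with cokernel killed by a power of $p$. By cor.\,\ref{dec}, $A^+[M]$ is the $p$-adic completion of $\bigoplus_{\cB}A^+_{\cB}[M]$.

\subsection{Special types}\label{special}
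The quotient of $\cM_C$ by the kernel of the reduced norm is $\pi_0(\cM_C)\times\Omega_C$, and $H^1(\Omega_C,\Z_p(1))$ is the dual of the integral Steinberg representation \cite[\S\,1]{CDN1}, \cite[th.\,1.1]{CDN3}. Hence, if $\JL(M)=\eta\circ\mathrm{nrd}$, then $H^+[M]$ is a compact lattice in $(\St^{\rm cont}\otimes\eta)^*\otimes\eta$. Its reductions have finite length and lie in the block $\cB$ of $\St\otimes\bar\eta$. So $H^+[M]=A^+[M]=A^+_{\cB}[M]$, as th.\,\ref{main} requires.

\emph{In the rest of this section, $M$ is supercuspidal.}

\subsection{Multiplicities of representations of $G$}
Let $\cH=\varprojlim_sH^1(U_{s,C},L(1))$ be the pro-\'etale cohomology of $\cM_C$. It is a Fr\'echet space, which contains $H^+$ as a closed submodule. Put $\Pi_{\cL}=\bPi(V_{\cL})$. For a Banach space $B$, we identify $B\wotimes\LL(M)^*$ with $\Hom_L(\LL(M),B)$.

\begin{theo}\label{input}
{\rm(i) \cite[prop.\,2.12]{CDN1}} $H$ is the set of vectors of $\cH$ with bounded $G$-orbit.

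{\rm(ii) \cite[th.\,0.8, 5.11]{CDN1}} There is an equivariant commutative diagram of Fr\'echet spaces, with exact rows,
$$\xymatrix@R=5mm@C=5mm{
0\ar[r]&\cO(\cM_C)[M]\ar[r]\ar@{=}[d]&\cH[M]\ar[r]\ar[d]&X_M\wotimes\LL(M)^*\ar[r]\ar[d]^\theta&0\\
0\ar[r]&\cO(\cM_C)[M]\ar[r]&\Omega^1(\cM_C)[M]\ar[r]&(C\otimes M_{\dR})\wotimes\LL(M)^*\ar[r]&0}$$
where functions and forms have coefficients in $L$.

{\rm(iii) \cite{DL}, \cite[prop.\,0.9]{CDN1}} The inverse image of $(C\otimes\cL)\wotimes\LL(M)^*$ in $\Omega^1(\cM_C)[M]$ is $C\wotimes(\Pi_{\cL}^{\an})^*$.

{\rm(iv) \cite{Col,CDP,CD}} The $\Pi_{\cL}$ are admissible, absolutely irreducible and pairwise non-isomorphic. The space of smooth vectors of $\Pi_{\cL}$ is $\LL(M)$, and $\Pi_{\cL}$ is the universal unitary completion of $\Pi_{\cL}^{\an}$.
\end{theo}

\begin{lemm}\label{inj}
The map $H[M]\to X_M\wotimes\LL(M)^*$ is injective. In particular, $H[M]$ has central character $\delta^{-1}$.
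\end{lemm}
\begin{proof}
An element of the kernel is given by functions with bounded $G$-orbit. These are bounded functions, since the translates of $U_{1,C}$ cover $\cM_C$. The characteristic polynomial over $\cO(\Omega_C)$ of a bounded function has bounded, hence constant, coefficients. So the function is locally constant. But $\check G$ acts on locally constant functions through the reduced norm, and $\JL(M)$ is not a character.
\end{proof}

By a morphism from a compact module to $H[M]$ we mean a scalar multiple of a morphism to $H^+[M]$. This applies to $\Pi_{\cL}^*$ through its unit ball, which is compact for the weak topology.

\begin{prop}\label{fibre}
We have $\Hom_G(\Pi_{\cL}^*,H[M])\simeq V_{\cL}$.
\end{prop}
\begin{proof}
Put $h(-)=\Hom_G(\Pi_{\cL}^*,-)$. A morphism from a compact module $N$ to $\cH[M]$ has bounded image, so it takes values in $H[M]$. By Baire's theorem the inverse image of some $p^{-c}H^+[M]$ is open in $N$, so it is all of $N$ once $c$ is increased. Thus $h(H[M])=h(\cH[M])$.

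We have $h(\LL(M)^*)=\Hom_G(\LL(M),\Pi_{\cL})=L$. Applying continuous linear forms, we deduce that $h(B\wotimes\LL(M)^*)=B$ for every Banach space $B$ with trivial action of $G$. The right-hand square in th.\,\ref{input}\,(ii) is cartesian, so $h(\cH[M])$ is the fibre product of $\theta$ and of
$$u:h(\Omega^1(\cM_C)[M])\to C\otimes M_{\dR}.$$
It remains to see that $u$ is injective with image $C\otimes\cL$.

For every line $\cL'$, we have $u^{-1}(C\otimes\cL')=h(C\wotimes(\Pi_{\cL'}^{\an})^*)$. If $\cL'\neq\cL$ this space is zero: a non-zero element would give, after applying a linear form on $C$ and transposing, a non-zero morphism $\Pi_{\cL'}^{\an}\to\Pi_{\cL}$, contrary to th.\,\ref{input}\,(iv). So $u$ is injective, and its source has dimension at most $[L:\Q_p]$ over $C$. For $\cL'=\cL$, the same space contains the multiples by $C\otimes_{\Q_p}L$ of the restriction map $\Pi_{\cL}^*\to(\Pi_{\cL}^{\an})^*$. Comparing dimensions gives the result.
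\end{proof}

\subsection{Factorisation of a block}
\begin{lemm}\label{morita}
Let $R$ be a finite product of Jacobson principal ideal domains, and let $\mathscr A$ be an $R$-algebra. Let $D$, $D'$ be $\mathscr A$-modules which are finitely generated over $R$, with $D'$ projective over $R$. If $D/xD$ and $D'/xD'$ are isomorphic and absolutely simple for every maximal ideal $x$ of $R$, then $D\simeq D'$.
\end{lemm}
\begin{proof}
We may suppose that $R$ is a domain. Then $D$ is free, because its fibres all have the same dimension and $R$ is Jacobson. By Burnside's theorem and Nakayama's lemma, $\mathscr A\to\End_R(D')$ is surjective. Its kernel kills every $D/xD$, hence kills $D$. So $D$ is a module over the matrix algebra $\End_R(D')$, and has the form $D'\otimes_RJ$. The $R$-module $J$ is projective of rank $1$, hence free.
\end{proof}

We return to the notation of \S\,\ref{kisin}; for the blocks excluded there, $A^+_{\cB}[M]=0$ by lemma~\ref{inj}. Put $\bm^+=\Hom_G(P,H^+[M])$. This is a right $E$-module with a commuting action of $\cG_{\Q_p}$.

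\begin{prop}\label{block}
There is an isomorphism of $E[\cG_{\Q_p}]$-modules
$$L\otimes\bm^+\simeq\bm(\bPi^*)\otimes_R\rho\otimes_R\check R.$$
It identifies $\bm^+\otimes_EP$ with a stable lattice in $\bPi^*\otimes_R\rho\otimes_R\check R$, and $A^+_{\cB}[M]$ is the $p$-adic completion of this lattice.
\end{prop}
\begin{proof}
Put $\Theta=A^+_{\cB}[M]$ and $d=\dim\JL(M)$.

\smallskip\noindent$\bullet$ \emph{Step 1: $\Theta$ is the completion of $\bm^+\otimes_EP$.}---
The module $\Theta$ is torsion-free and $p$-adically complete, and $\Theta/p^k$ is a submodule of $A_{k,\cB}^d$, stable under $\Lambda$ and $G$. So $\Theta/p^k$ is a union of objects of finite length of $\mathfrak C$.

The image of a morphism $P\to H_k$ has a dual which is finitely generated (lemma~\ref{tree}) and contained in $P^\vee$. This image therefore has finite length and lies in $A_{k,\cB}$. It follows that $\bm^+=\varprojlim_k\bm(\Theta/p^k)$. Applying the exact functor $\bm$ to $0\to\Theta/p^j\to\Theta/p^{j+k}\to\Theta/p^k\to0$ and passing to the limit over $j$, we get $\bm^+/p^k=\bm(\Theta/p^k)$. Now th.\,\ref{PT}\,(ii) gives $(\bm^+\otimes_EP)/p^k=\Theta/p^k$.

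\smallskip\noindent$\bullet$ \emph{Step 2: finiteness.}---
By Step 1, every element of $\bm^+/p^k$ is killed by a power of $\gn$. So $D^+=\Hom_{\cO}(\bm^+,\cO)$ is a compact $Z$-module, whose continuous $\cO$-dual is $\bm^+$. The dual of $D^+/\gn D^+$ is
$$(\bm^+/p)[\gn]\subset\Hom_G(P/\gn P,H_1)^d,$$
which is finite by prop.\,\ref{key}\,(i). By Nakayama's lemma, $D^+$ is finitely generated over $Z$.

\smallskip\noindent$\bullet$ \emph{Step 3: $Z$ acts through $R^+$.}---
Let $z\in\ker(Z\to R)$. By lemma~\ref{inj}, and since continuous linear forms separate the points of $X_M$, it suffices to show that $\psi\circ z=0$ for every morphism $\psi:P\to\LL(M)^*$. As $P$ is compact and $Y$ is finitely generated, we may scale $\psi$ so that it takes values in $\Hom_{\cO}(Y,\cO)$. Modulo $p^k$, it is then dual to a morphism $Y/p^k\to P^\vee$. The image of the latter has finite length and lies in $\cB$, so it is killed by $z$ (th.\,\ref{ring}). Hence $\psi\circ z\equiv0$ modulo $p^k$ for every $k$.

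\smallskip\noindent$\bullet$ \emph{Step 4: comparison of the fibres.}---
We now know that $D=L\otimes D^+$ is a finitely generated $R$-module. For a maximal ideal $x$ of $R$, the dual of $D/xD$ is
$$\Hom_G(L_x\otimes_ZP,H[M])\simeq W_x\otimes_{L_x}\Hom_G(\bPi(\rho_x)^*,H[M])\simeq W_x\otimes_{L_x}\rho_x.$$
Here we have used (\ref{Px}), and then prop.\,\ref{fibre} with coefficients in $L_x$; the trace of $L_x/L$ identifies $L$-linear maps to $H[M]$ with $L_x$-linear maps to $L_x\otimes_LH[M]$.

The module $W_x\otimes\rho_x$ is absolutely simple under $E$ and $\cG_{\Q_p}$, since each factor is. Lemma~\ref{morita}, applied to $\mathscr A=(R\otimes_ZE)[\cG_{\Q_p}]$, shows that $D$ is the $R$-dual of the projective module $\bm(\bPi^*)\otimes_R\rho$. Taking continuous $L$-duals gives the isomorphism of the proposition. It remains to apply $-\otimes_EP$, and to recall that $P$ is flat over $E$ and that $\bm(\bPi^*)\otimes_EP=\bPi^*$.
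\end{proof}

\section{Finite length}\label{length}
We still have to identify $A_k$ with $\varinjlim_KH_{k,K}$.

\begin{lemm}\label{few}
For fixed $K$, there are only finitely many blocks $\cB$ such that $\cG_K$ fixes a non-zero vector of $A_{k,\cB}$.
\end{lemm}
\begin{proof}
Choose $g\in\cG_K$ whose image in $\cG_{\Q_p}^{\rm ab}$ corresponds to $p^f$, for some $f\geq1$. After discarding finitely many blocks, we may suppose that $\cB$ is not one of the blocks of \S\,\ref{special}, and that $\rho_{\cB}=\chi_1\oplus\chi_2$ with $\chi_1(p)^f\neq1$. The eigenvalues $\chi_1(p)^{\pm f}$ of $\rho_{\cB}(g)$ are then different from $1$. Let $Q\in\cO[t]$ lift the product of the conjugates over $k_L$ of the characteristic polynomial of $\rho_{\cB}(g)$. Then $Q(1)$ is a unit.

Let $M$ be supercuspidal. By prop.\,\ref{block}, the characteristic polynomial of $\rho_{\cB,M}(g)$ vanishes at the operator $g$ on $A^+_{\cB}[M]$. This polynomial has coefficients in $R^+$ and divides $Q$ modulo $\gn$. So $Q(g)$ acts as $a+bg$ with $a,b\in\gn$. As each element of $A^+_{\cB}[M]/p^i$ is killed by a power of $\gn$, the sequence $Q(g)^jv$ tends $p$-adically to $0$ for every $v\in A^+_{\cB}[M]$.

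By (\ref{iso}), the same is true for every $v\in A^+_{\cB}$. Since $A^+_{\cB}\to A_{k,\cB}$ is surjective (cor.\,\ref{dec}), $Q(g)$ is locally nilpotent on $A_{k,\cB}$. On a vector fixed by $g$ it acts by the unit $Q(1)$, so such a vector is zero.
\end{proof}

\begin{proof}[Proof of th.\,\ref{finite}]
Take $L$ as in th.\,\ref{main}. The module $N_{k,K}$ is compact and has finitely generated dual (lemmas~\ref{prof} and \ref{tree}). Its irreducible compact submodules lie in $A_k$ and are fixed by $\cG_K$, so they belong to finitely many blocks by lemma~\ref{few}. Lemma~\ref{crit} shows that $N_{k,K}$ has finite length. So does $H_{k,K}=\cO\otimes_{\Z_p}H^1(\cM_K,\mu_{p^k})$, which maps onto it with finite kernel. Admissibility follows by \S\,\ref{gen}.
\end{proof}

\begin{proof}[Proof of th.\,\ref{main}]
We have just seen that the $N_{k,K}$ have finite length. By prop.\,\ref{key}\,(ii), they are cofinal among the compact submodules of finite length of $H_k$. With lemma~\ref{prof}, this gives $\varinjlim_KH_{k,K}=A_k$. This is a homeomorphism when $A_k$ is topologised as the inductive limit of its compact submodules of finite length. Hence
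$$H^1(\cM_{\Qbar_p},L(1))=L\otimes A^+.$$
The required isomorphism now results from (\ref{iso}), cor.\,\ref{dec}, \S\,\ref{special} and prop.\,\ref{block}.

After multiplication by a power of $p$, this isomorphism and its inverse preserve the lattices, so they are $p$-adically continuous. They also commute with $\Lambda$ and $G$. Modulo $p^k$, they therefore map each compact submodule of finite length continuously into another one, because such modules are finitely generated over $\Lambda$. The isomorphism is thus topological.
\end{proof}

\end{document}
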